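\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Phase retrieval by projections via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahill, Casazza, Peterson and Woodland proved that a vector in $\RR^M$ can be determined up to sign from the norms of its projections onto $2M-1$ subspaces, whose dimensions may be prescribed freely between $1$ and $M-1$. We give a one-page constructive proof. Signals are viewed as polynomials, a finite difference identity supplies the subspaces, and a greedy choice selects $2M-1$ of them which determine the square of the signal. No probability, algebraic geometry or characterization of phase retrieval is needed. The same method gives a self-contained construction of $4M-4$ subspaces of prescribed dimensions in $\CC^M$.
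\end{abstract}

\maketitle

\section{Introduction}

Many measuring devices record the size of a component of a signal but not its phase. \emph{Phase retrieval} asks whether such data still determine the signal up to a unimodular constant. When the components are one dimensional, Balan, Casazza and Edidin \cite{BCE} showed that the least number of measurements for $\RR^M$ is $2M-1$. Higher dimensional components arise, for instance, from twinned crystals in X-ray crystallography, and were studied in \cite{BE,CCPW}. The main theorem of Cahill, Casazza, Peterson and Woodland \cite[Theorem 2.5 and Corollary 2.6]{CCPW} is that $2M-1$ measurements still suffice, whatever dimensions between $1$ and $M-1$ are assigned to the components.

We know of two routes to this theorem. The proof in \cite{CCPW} uses subspaces spanned by parts of two orthonormal bases. It shows by a probabilistic induction that the union of the bases can be full spark, and by a second induction that there are invertible zero-one matrices with given row sums. It then applies the complement property of \cite{BCE}, and treats hyperplanes by a further argument. The other route, due to Edidin \cite{E} and extended by Wang and Xu \cite{WX}, shows that generic subspaces work by bounding the dimension of an incidence variety. In $\CC^M$, the bound $4M-3$ of \cite[Corollary 2.7]{CCPW} rests on a theorem of Mondragon and Voroninski \cite{MV} about generic unitary matrices. The algebraic method of \cite{WX} lowers it to $4M-4$.

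Our proof starts from the fact that a real polynomial $f$ of degree less than $M$ is determined up to sign by $f^2$, and that $f^2$ lies in a space of dimension $2M-1$. We exhibit projections of every rank whose measurements are linear functionals of $f^2$. It then remains to choose $2M-1$ independent functionals, and this can be done one at a time.

Several ingredients have precedents. Taking coordinate subspaces of two orthonormal bases is the idea of \cite{CCPW}. Evaluating polynomials is the standard Vandermonde example for rank one measurements; see \cite{Xs}. Jaming \cite{J} obtained orthonormal bases for phase retrieval from the zeros of Hermite polynomials, and Carmeli, Heinosaari, Schultz and Toigo \cite[Section 5]{CHST} extended this to other orthogonal polynomials, using the Christoffel--Darboux formula. The simplification here has two sources. Both bases come from a single binomial identity, and a greedy choice handles all ranks at once, with no zero-one matrix to construct.

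To fix terminology, let $\{W_n\}_{n=1}^N$ be subspaces of a real or complex Hilbert space, with orthogonal projections $P_n$. As in \cite{CCPW}, they \emph{allow phase retrieval} if
\[
 \norm{P_nx}=\norm{P_ny}\ \text{ for all } n
 \quad\Longrightarrow\quad
 y=\lambda x \text{ for some scalar } \lambda \text{ with } |\lambda|=1.
\]
This property is preserved by isometric isomorphisms, so we may replace $\RR^M$ or $\CC^M$ by any Hilbert space of dimension $M$ over the same field. Throughout, $M\geq 2$.

Section \ref{real} contains the complete proof of the main theorem. Section \ref{complex} adapts it to $\CC^M$. In Section \ref{generic} we deduce that almost all real subspaces work; this is the only place where a proof relies on a cited result. Section \ref{open} records two questions.

\section{Phase retrieval with subspaces of real polynomials}\label{real}

Let $\HH$ be the space of real polynomials of degree at most $M-1$, and let $V$ be the space of real polynomials of degree at most $2M-2$. Thus $\dim\HH=M$ and $\dim V=2M-1$. Put
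\[
 E=\{0,2,\ldots,2M-2\},\qquad O=\{1,3,\ldots,2M-1\},
\]
so that $|E|=|O|=M$. Call a nonempty set $S$ \emph{admissible} if $S\subseteq E$ or $S\subseteq O$, and for such $S$ define the linear functional
\[
 L_S(h)=\sum_{k\in S}\binom{2M-1}{k}h(k).
\]
The difference operator $h(t)\mapsto h(t)-h(t+1)$ lowers degrees, so its $(2M-1)$-st power annihilates $V$. At $t=0$ this says
\[
 \sum_{k=0}^{2M-1}(-1)^k\binom{2M-1}{k}h(k)=0\qquad(h\in V),
\]
that is, $L_E=L_O$ on $V$. We give $\HH$ the inner product
\begin{equation}\label{ip}
 \inner{f}{g}=L_E(fg)=L_O(fg).
\end{equation}
It is positive definite because a nonzero $f\in\HH$ cannot vanish at $M$ points.

\begin{lemma}\label{proj}
For every admissible $S$ there is a subspace $W_S\subseteq\HH$ of dimension $|S|$ whose orthogonal projection $P_S$ satisfies $\norm{P_Sf}^2=L_S(f^2)$ for all $f\in\HH$.
\end{lemma}

\begin{proof}
Let $X\in\{E,O\}$ contain $S$. By (\ref{ip}), the map
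\[
 f\longmapsto\Bigl(\tbinom{2M-1}{k}^{1/2}f(k)\Bigr)_{k\in X}
\]
is a linear isometry from $\HH$ to $\RR^X$. It is onto, since both spaces have dimension $M$. Take $W_S$ to be the preimage of the coordinate subspace $\RR^S$, that is, the set of $f\in\HH$ which vanish on $X\setminus S$.
\end{proof}

\begin{lemma}\label{detect}
If $0\neq h\in V$ and $1\leq d\leq M-1$, then $L_S(h)\neq0$ for some admissible $S$ with $|S|=d$.
\end{lemma}

\begin{proof}
Since $h$ has at most $2M-2$ roots, there is an $X\in\{E,O\}$ for which the numbers $a_k=\binom{2M-1}{k}h(k)$, $k\in X$, are not all zero. If they are all equal, any $d$-element subset of $X$ works. Otherwise choose $i,j\in X$ with $a_i\neq a_j$, and a set $T\subseteq X\setminus\{i,j\}$ with $d-1$ elements. The sums of $a_k$ over $T\cup\{i\}$ and $T\cup\{j\}$ differ, so one of them is nonzero.
\end{proof}

\begin{theorem}[\cite{CCPW}]\label{main}
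For any $d_1,\ldots,d_{2M-1}\in\{1,\ldots,M-1\}$, there are subspaces $\{W_n\}_{n=1}^{2M-1}$ of $\RR^M$ with $\dim W_n=d_n$ which allow phase retrieval.
\end{theorem}

\begin{proof}
We work in $\HH$. Start with $K_0=V$. For $n=1,\ldots,2M-1$ in turn, take a nonzero $h\in K_{n-1}$, use Lemma \ref{detect} to find an admissible $S_n$ with $|S_n|=d_n$ and $L_{S_n}(h)\neq0$, and put
\[
 K_n=K_{n-1}\cap\ker L_{S_n}.
\]
Each step lowers the dimension by exactly one. Hence every step can be carried out, and $K_{2M-1}=\{0\}$.

Let $W_n=W_{S_n}$. If $\norm{P_{S_n}f}=\norm{P_{S_n}g}$ for all $n$, then Lemma \ref{proj} gives $f^2-g^2\in K_{2M-1}$. Thus $(f-g)(f+g)$ is the zero polynomial, and $g=\pm f$.
\end{proof}

\begin{example}
For $M=3$, identity (\ref{ip}) reads
\[
 \norm{f}^2=f(0)^2+10f(2)^2+5f(4)^2=5f(1)^2+10f(3)^2+f(5)^2 .
\]
The five planes $W_S$ with $S=\{0,2\},\{0,4\},\{2,4\},\{1,3\},\{1,5\}$ allow phase retrieval.
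\end{example}

Indeed, the first three measurements give $f(0)^2$, $f(2)^2$ and $f(4)^2$, and hence $\norm{f}^2$. The last two then give $f(5)^2$ and $f(3)^2$. These five values determine $f^2$, which has degree at most four.

\section{Phase retrieval with subspaces of complex polynomials}\label{complex}

Now let $\HH_\CC$ be the space of complex polynomials of degree at most $M-1$, and keep $V$ as before. We apply conjugation and real parts to polynomials coefficientwise, and write $|f|^2=f\bar f\in V$. Give $\HH_\CC$ the inner product $\inner{f}{g}=L_E(f\bar g)=L_O(f\bar g)$. The proof of Lemma \ref{proj}, with $\CC^X$ in place of $\RR^X$, gives subspaces $W_S\subseteq\HH_\CC$ such that
\begin{equation}\label{cproj}
 \dim W_S=|S|,\qquad \norm{P_Sf}^2=L_S(|f|^2).
\end{equation}

The polynomial $|f|^2$ does not determine $f$ up to phase, so we need a second family of subspaces. The Gram--Schmidt process gives an orthonormal basis $p_0,\ldots,p_{M-1}$ of $\HH_\CC$ with $\deg p_j=j$. Let $\omega=e^{i\pi/M}$, and define a unitary operator $U$ by $Up_j=\omega^jp_j$. Then $U$ preserves degrees, and it multiplies the leading coefficient of a polynomial of degree $j$ by $\omega^j$. The use of such an operator, and the comparison of coefficients in the next lemma, are due to Jaming \cite{J}; see also \cite[Section 5]{CHST}.

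\begin{lemma}\label{twist}
If $f,g\in\HH_\CC$ satisfy $|f|^2=|g|^2$ and $|Uf|^2=|Ug|^2$, then $g=\lambda f$ for some $\lambda$ with $|\lambda|=1$.
\end{lemma}

\begin{proof}
We may assume $f\neq0$. By the first equation, $f$ and $g$ have the same degree $m$, and their leading coefficients have the same modulus. Dividing each polynomial by its leading coefficient preserves both equations. So we may assume that $f$ and $g$ are monic, and we must show $f=g$.

Suppose instead that $f-g$ has degree $\ell<m$ and leading coefficient $c\neq0$. Note that $f+g$ has degree $m$ and leading coefficient $2$. The hypotheses can be written as
\[
 \re\bigl[(f-g)\,\overline{(f+g)}\bigr]=0,\qquad
 \re\bigl[U(f-g)\,\overline{U(f+g)}\bigr]=0.
\]
The coefficients of $t^{\ell+m}$ give $\re c=0$ and $\re(c\,\omega^{\ell-m})=0$. Hence $\omega^{\ell-m}$ is real, which is impossible since $0<m-\ell<M$.
\end{proof}

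\begin{theorem}\label{cmain}
For any $d_1,\ldots,d_{4M-4}\in\{1,\ldots,M-1\}$, there are subspaces $\{W_n\}_{n=1}^{4M-4}$ of $\CC^M$ with $\dim W_n=d_n$ which allow phase retrieval.
\end{theorem}

\begin{proof}
Let $K_0$ be the space of pairs $(h_1,h_2)\in V\times V$ such that $h_1$ and $h_2$ have the same coefficient of $t^{2M-2}$ and $L_E(h_1)=L_E(h_2)$. The first condition is nontrivial, and the pair $(1,0)$ satisfies the first but not the second. Hence $\dim K_0=4M-4$. For every $f\in\HH_\CC$ we have
\[
 \Phi(f):=(|f|^2,|Uf|^2)\in K_0,
\]
because $U$ preserves both the modulus of the coefficient of $t^{M-1}$ and the norm.

For $n=1,\ldots,4M-4$ in turn, take a nonzero pair in $K_{n-1}$ and an index $r_n\in\{1,2\}$ at which its entry is nonzero. By Lemma \ref{detect}, choose an admissible $S_n$ with $|S_n|=d_n$ such that $L_{S_n}$ does not vanish on that entry. Put
\[
 K_n=\{(h_1,h_2)\in K_{n-1}: L_{S_n}(h_{r_n})=0\}.
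\]
Again each step lowers the dimension by one, so $K_{4M-4}=\{0\}$.

Let $W_n=W_{S_n}$ if $r_n=1$, and $W_n=U^{-1}W_{S_n}$ if $r_n=2$. By (\ref{cproj}), the squared norm of the projection of $f$ onto $W_n$ is $L_{S_n}(|f|^2)$ in the first case and $L_{S_n}(|Uf|^2)$ in the second. If $f$ and $g$ have the same measurements, it follows that $\Phi(f)-\Phi(g)\in K_{4M-4}=\{0\}$, and Lemma \ref{twist} applies.
\end{proof}

Adding one more subspace of any dimension gives the bound $4M-3$ of \cite[Corollary 2.7]{CCPW}. The number $4M-4$ agrees with the generic bound of \cite{WX}, and with the explicit rank one constructions of \cite{BH,FMNW}.

\section{Random subspaces allow phase retrieval}\label{generic}

The family built in Theorem \ref{main} also leads quickly to Edidin's result that random real subspaces work \cite{E}. We use the main theorem of elimination theory \cite[Theorem 3.12]{H}: for a complex variety $Y$, the projection $Y\times\PP^k\to Y$ maps Zariski closed sets to Zariski closed sets.

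\begin{corollary}[\cite{E}]
Let $d_1,\ldots,d_{2M-1}\in\{1,\ldots,M-1\}$. For almost every choice of matrices $B_n\in\RR^{M\times d_n}$, the column spaces of $B_1,\ldots,B_{2M-1}$ allow phase retrieval.
\end{corollary}

\begin{proof}
Let $Z$ be the set of tuples $(A_n)_{n=1}^{2M-1}$ of complex $M\times M$ matrices for which there are nonzero $u,v\in\CC^M$ with $u^TA_nv=0$ for all $n$. Eliminating $v$ and then $u$ shows that $Z$ is Zariski closed.

Write the projections $P_{S_n}$ of Theorem \ref{main} as matrices in an orthonormal basis of $\HH$. If $u,v\in\CC^M$ are the coordinate vectors of complex polynomials $f,g$ in this basis, then polarizing Lemma \ref{proj} gives $u^TP_{S_n}v=L_{S_n}(fg)$. If all these numbers vanish, the real and imaginary parts of $fg$ lie in $K_{2M-1}=\{0\}$, so $u=0$ or $v=0$. Hence $(P_{S_n})_n\notin Z$, and some polynomial $R$ vanishes on $Z$ but not at $(P_{S_n})_n$.

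When $B_n$ has full column rank, the projection onto its column space is $Q_n=B_n(B_n^TB_n)^{-1}B_n^T$. Thus $R(Q_1,\ldots,Q_{2M-1})$ is a rational function of the entries of the $B_n$ which is not identically zero. It is therefore defined and nonzero almost everywhere, and at such points $(Q_n)_n\notin Z$. Since
\[
 \norm{Q_nx}^2-\norm{Q_ny}^2=(x-y)^TQ_n(x+y),
\]
equal measurements force $y=\pm x$.
\end{proof}

\section{Open problems}\label{open}

The number $2M-1$ cannot be lowered when $M=2^k+1$ \cite{E,X}, but six planes suffice in $\RR^4$ \cite{X}. Frick \cite{F} recently modified polynomial multiplication to obtain $2M-2$ positive definite quadratic forms which determine every vector up to sign, for each even $M\geq4$. This suggests the following case of a question in \cite{CT}.

\begin{problem}
For every even $M\geq4$, is there a polynomial construction of $2M-2$ subspaces of $\RR^M$ which allow phase retrieval?
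\end{problem}

Our arguments concern injectivity only, and the greedy choice pays no attention to conditioning.

\begin{problem}
For prescribed dimensions, how stable can reconstruction be made by a good choice of the sets $S_n$, or of other nodes and weights satisfying an identity like (\ref{ip})?
\end{problem}

\end{document}
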